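# Non-Clairvoyant KV-Cache Scheduling: An 18-Competitive Algorithm and a Lower Bound of 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study total completion time for LLM requests whose response lengths are unknown and whose memory use grows with every decoded token. For arbitrary prompt and response lengths, the best known competitive ratio is 996, due to Feng, Liu, Yang and Zhang. We give a deterministic polynomial-time algorithm with ratio 18. It needs no job classes and no routing. Its main tool is a packing lemma for greedy scheduling in reverse time. We also prove that no deterministic algorithm has ratio below 5. This holds already for single-machine scheduling with restarts, where the best known lower bound was 3. The packing lemma further gives ratio 31.5 with weights and online arrivals, and a 7-approximation when response lengths are known.

## 1. Introduction

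### Model

We use the model of [1, 2], which builds on [3]. There are $n$ jobs, all available at time 0, and an integer memory budget $M$. Job $i$ has a prompt length $s_i$ and a response length $o_i$. These are positive integers with $s_i+o_i\le M$.

Round $t=0,1,\dots$ is the time interval $[t,t+1)$. An *attempt* runs a job in consecutive rounds. In its $u$-th round, an attempt of job $i$ uses $s_i+u$ memory. The job completes at the end of the attempt's $o_i$-th round. The scheduler may kill an attempt earlier, which loses all its progress. Total memory use must be at most $M$ in every round.

A non-clairvoyant scheduler knows $M$ and the prompt lengths, and learns $o_i$ only when job $i$ completes. Its cost $\mathrm{ALG}$ is the sum of the completion times. $\mathrm{OPT}$ is the least possible cost when all lengths are known. The memory-time *area* of an attempt of length $\tau$ is
$$A(s,\tau)=s\tau+\tfrac12\tau(\tau+1),$$
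and we write $A_i=A(s_i,o_i)$.

### Previous results

Feng, Liu, Yang and Zhang [1] gave the first constant competitive ratio for general instances. The proof of their main theorem gives 996. They also obtain an unspecified constant for online arrivals, and a clairvoyant 16-approximation.

For identical prompts, Feng, Yang and Zhang [2] obtain ratio 61.92, or 32 in the large-memory limit, and a clairvoyant 10.67-approximation. If every $s_i+o_i=o(M)$, a clairvoyant $(3+o(1))$-approximation is known [1, 4].

If all prompts have length $M/2$, the model becomes single-machine scheduling with restarts. For that problem, Jäger, Sagnol, Schmidt genannt Waldschmidt and Warode [5] proved a deterministic lower bound of 3 and an upper bound of $1+3\sqrt3\approx6.196$. The recent generalization [6] has the same two bounds in this case. To our knowledge, all of these are the best previous results.

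### New results

**Theorem 1.** There is a deterministic polynomial-time non-clairvoyant algorithm with $\mathrm{ALG}\le18\,\mathrm{OPT}$ on every instance.

**Theorem 2.** No deterministic non-clairvoyant algorithm is $c$-competitive for any $c<5$, even with identical prompts. The same holds for total completion time on a single machine with restarts.

**Theorem 3.** If jobs have positive weights and arrive online, there is a deterministic polynomial-time non-clairvoyant algorithm that is 31.5-competitive for total weighted completion time.

**Theorem 4.** If response lengths are known, total completion time has a deterministic polynomial-time 7-approximation.

Theorems 1 and 2 narrow the range of the optimal deterministic ratio from $[3,996]$ to $[5,18]$. Its exact value remains open. Theorem 1 also improves both special-case ratios of [2] without their assumptions.

### Ideas and credit

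The algorithm works in stages. Each stage gives every unfinished job one attempt, capped both in area and in length. The length cap stops a long, thin job from blocking short, wide ones, which is an obstruction identified in [1]. We pack the attempts backwards in time, where memory use only decreases. Lemma 5 shows that this loses essentially nothing compared with Garey and Graham's factor-2 bound for jobs of constant width [7].

Several ingredients are known. Area bounds for this model appear in [2, 3]. Geometric probing, and its analysis through a quadratic form, appear in [5]. Mean busy times are a standard tool [8]. Theorems 3 and 4 use the geometric time intervals of [9, 10].

## 2. Packing in reverse time

A *reservation* is a pair $(s_j,\tau_j)$ of positive integers whose *peak* $h_j=s_j+\tau_j$ is at most $M$. It provides the memory for an attempt of length $\tau_j$.

**Procedure Pack.** In reverse time, reservation $j$ uses $h_j,h_j-1,\dots,s_j+1$ memory in consecutive rounds. In each round $0,1,2,\dots$, start unstarted reservations, in any order, until none fits in the free memory. Let $D$ be the length of the resulting schedule. Output its reflection under $t\mapsto D-1-t$.

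Running reservations only shrink in reverse time, so the schedule is feasible. Pack takes polynomial time: each reservation has one start and one end, and the load is affine between consecutive such events.

To *execute* the packing, start each job when its reservation starts, and kill it if it is unfinished when the reservation ends. A job that completes early leaves the rest of its reservation unused.

**Lemma 5.** Let $L=\max_j\tau_j$, and let $\ell(t)$ be the memory reserved in round $t$. Every interval $I\subseteq\{0,\dots,D-1\}$ of $x$ rounds satisfies
$$\sum_{t\in I}\ell(t)\ \ge\ M\min\{x/2,\ x-L\}-\tfrac12\min\{L,\ M/2\}^2 .$$

*Proof.* The claim is invariant under reflection, so we work in reverse time. Assume $x\ge1$. Some reservation is running in each round $t<D$. Let $j(t)$ be one of them with the latest start. We use two facts.

- **(a)** If $j$ starts after round $t$, then $h_j>M-\ell(t)$. This is the greedy rule.
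- **(b)** If $t'<t$ and $\ell(t')\le\ell(t)$, then $j(t)$ starts after round $t'$. Otherwise every reservation running at $t$ would be running at $t'$ with strictly more memory.

Let $t^*$ minimize $\ell$ on $I$. Put $y=\ell(t^*)\ge1$ and $z=y+L-1$.

*Case 1: $z\le M/2$.* The peak of $j(t^*)$ is at most $z$. By (a), every round before its start has load greater than $M-z$.

Now take $t\in I$ with $t>t^*$. By (b) and (a), the peak of $j(t)$ exceeds $M-y$. It has shrunk by at most $L-1$, so again $\ell(t)>M-z$.

The remaining rounds of $I$ are $t^*-u$ for $0\le u<a$, where $a\le L$. Every reservation running at $t^*$ runs in all of them. Hence $\ell(t^*-u)\ge y+u=z-(L-1-u)$, and
$$\sum_{t\in I}\ell(t)\ge(x-a)(M-z)+az-\tfrac12L^2 .$$
The expression $(x-a)(M-z)+az$ is affine in $z$. It is at least $M(x-L)$ at $z=0$, and it equals $Mx/2$ at $z=M/2$. Since $L\le z\le M/2$, the claim follows.

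*Case 2: $z>M/2$.* Call $t\in I$ *low* if $\ell(t)<M/2$. Call a low round a *record* if its load is smaller than the load of every earlier round of $I$.

Let $t$ be low but not a record. Some earlier $t'\in I$ has $\ell(t')\le\ell(t)$. By (b) and (a), $j(t)$ starts after $t'$ and has peak greater than $M-\ell(t)$. In round $t$ it uses at most $\ell(t)<M-\ell(t)$. It shrinks by one per round, so it uses exactly $M-\ell(t)$ in some round $g(t)$ between $t'$ and $t$. Thus $g(t)\in I$ is not low, and
$$\ell(t)+\ell(g(t))\ge M.$$

The map $g$ is injective. Suppose $g(t_1)=g(t_2)$ with $t_1<t_2$. Only one reservation can use more than $M/2$ in a round, so $j(t_1)=j(t_2)$ and $\ell(t_1)=\ell(t_2)$. But then (b) says that $j(t_2)$ starts after $t_1$, a contradiction.

It follows that the rounds of $I$ other than records have average load at least $M/2$. If there are no records, we are done. Otherwise their loads are distinct integers in $[y,(M-1)/2]$. Their total shortfall below $M/2$ is therefore at most
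$$\int_{y-1/2}^{M/2}\Big(\frac M2-v\Big)\,dv=\frac12\Big(\frac M2-y+\frac12\Big)^2\le\frac12\min\{L,M/2\}^2 ,$$
where we used $z>M/2$ and $y\ge1$. ∎

We apply the lemma to the first $x$ rounds in forward time, where $0\le x\le D$. Suppose $L\le T$, and suppose the reservations starting before time $x$ have total area at most $MB$. Then
$$\min\{x/2,\ x-T\}\ \le\ B+\min\Big\{\frac{L^2}{2M},\ \frac T4\Big\}. \tag{1}$$

## 3. Lower bounds on the optimum

Fix an optimal schedule, with completion times $C_i^*$. Let $\rho_i(t)$ be the memory used at real time $t$ by the successful attempt of job $i$. Define the *mean busy time*
$$m_i=\frac1{A_i}\int_0^\infty t\,\rho_i(t)\,dt .$$

**Lemma 6.**

(i) Every job satisfies $C_i^*-m_i\ge\max\{o_i/3,\ A_i/(2M)\}$.

(ii) Let $\mathcal A$ be a set of jobs, and let $w_i,\mu_i>0$ satisfy $A_i\ge Mw_i\mu_i$ for $i\in\mathcal A$. Then
$$\sum_{i\in\mathcal A}w_im_i\ge\frac12\sum_{i,j\in\mathcal A}w_iw_j\min\{\mu_i,\mu_j\}.$$

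*Proof.* Direct summation gives
$$A_i(C_i^*-m_i)=\sum_{u=1}^{o_i}(s_i+u)\Big(o_i-u+\frac12\Big)=s_io_i\cdot\frac{o_i}2+\frac{o_i(o_i+1)}2\cdot\frac{2o_i+1}6\ \ge\ A_i\,\frac{o_i}3 .$$

Any function $F:[0,\infty)\to[0,1]$ with integral $a$ satisfies $\int tF(t)\,dt\ge a^2/2$. Taking $F(t)=\rho_i(C_i^*-t)/M$ proves the other half of (i).

For $S\subseteq\mathcal A$, take $F=\sum_{i\in S}(w_i\mu_i/A_i)\rho_i$, which is at most 1 by feasibility. This gives
$$\sum_{i\in S}w_i\mu_im_i\ge\frac12\Big(\sum_{i\in S}w_i\mu_i\Big)^2 .$$
Apply this to $S=\{i\in\mathcal A:1/\mu_i\ge v\}$ and integrate over $v>0$. Since $\mu_i\mu_j\min\{1/\mu_i,1/\mu_j\}=\min\{\mu_i,\mu_j\}$, we obtain (ii). ∎

## 4. Proof of Theorem 1

### The algorithm

Stages are indexed by integers $k$ and run back to back. Let $W_k$ be the number of jobs unfinished after stage $k$. Put
$$\lambda_k=(5/2)^k,\qquad T_k=\lambda_k\,(W_{k-1}+1).$$

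> **Stage $k$.** For each unfinished job $i$, let $\tau_i\ge0$ be the largest integer with
> $$\tau_i\le T_k,\qquad A(s_i,\tau_i)\le M\lambda_k,\qquad s_i+\tau_i\le M .$$
> Apply Pack to the reservations $(s_i,\tau_i)$ with $\tau_i\ge1$, and execute the packing.

Stages with $\lambda_k(n+1)<1$ are empty and take no time. The algorithm skips them, but we keep them in the analysis, with $W_k=n$. Once $\lambda_k\ge M$, every cap is $M-s_i$ and all jobs finish. So the algorithm runs $O(\log(nM))$ stages, each computable in polynomial time. All sums over $k$ below range over $\mathbb Z$ and converge absolutely.

Let $\kappa_i$ be the last stage after which job $i$ is unfinished, and put $\mu_i=\lambda_{\kappa_i}$. In that stage $o_i$ exceeds the job's cap. Since $s_i+o_i\le M$, we have
$$A_i>M\mu_i\qquad\text{or}\qquad o_i>\mu_i\,(W_{\kappa_i-1}+1). \tag{2}$$

We compare ALG and OPT through three quantities:
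$$G=\sum_k\lambda_kW_k^2,\qquad H=\sum_k\lambda_kW_kW_{k-1},\qquad R=\sum_i\Big(o_i+\frac{85}{12}\mu_i\Big).$$
Note that $\sum_k\lambda_kW_{k-1}^2=\frac52G$. By Cauchy–Schwarz,
$$H\le\sqrt{5/2}\;G\le2G. \tag{3}$$

### The cost of the algorithm

**Lemma 7.** $\mathrm{ALG}\le\frac{13}4G+H+R$.

*Proof.* Fix a nonempty stage $k$ and measure time from its start. Write $N=W_{k-1}$, $\lambda=\lambda_k$ and $T=(N+1)\lambda$. Every reservation has area at most $M\lambda$. In particular, the longest one satisfies $L^2/2\le M\lambda$.

Suppose at most $m\le N$ reservations start before time $x\le D$. By (1), $\min\{x/2,x-T\}\le(m+1)\lambda$. Since $(m+1)\lambda\le T$, this implies
$$x\le T+(m+1)\lambda. \tag{4}$$
Taking $m=N$ shows that the stage lasts at most $2T$.

Let $f=W_{k-1}-W_k$ be the number of jobs that complete in this stage, and list them by nonincreasing start time. At most $N-r$ reservations start strictly before the $r$-th of them. By (4), that job starts by time $2T-r\lambda$.

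Each of the other $N-f$ jobs waits at most $2T$ in this stage. So the stage contributes to ALG at most the response lengths of the $f$ completing jobs, plus
$$2TN-\lambda\frac{f(f+1)}2=\lambda\Big(2N^2-\frac{f^2}2\Big)+\lambda\Big(2N-\frac f2\Big).$$
This bound also holds for empty stages.

Summed over $k$, the quadratic terms give
$$\sum_k\lambda_k\Big(\frac32W_{k-1}^2+W_{k-1}W_k-\frac12W_k^2\Big)=\frac{13}4G+H.$$
Job $i$ is counted in $N$ in all stages $k\le\kappa_i+1$, and in $f$ in stage $\kappa_i+1$. Its share of the linear terms is therefore $\big(2\cdot\frac{25}6-\frac12\cdot\frac52\big)\mu_i=\frac{85}{12}\mu_i$. ∎

### The cost of the optimum

**Lemma 8.** $18\,\mathrm{OPT}\ge\frac{511}{150}G+\frac{14}{15}H+R$.

*Proof.* Let $\mathcal A=\{i:A_i>M\mu_i\}$, and let $X_k$ be the number of jobs in $\mathcal A$ with $\kappa_i\ge k$. Define
$$b_k=\lambda_k\Big(\frac35W_k+\frac13W_{k-1}\Big).$$
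Since $W_k\le W_{k-1}$, we have $18b_k\le17\lambda_kW_{k-1}$.

For $i\in\mathcal A$, Lemma 6(i) gives
$$18C_i^*=18m_i+3(C_i^*-m_i)+15(C_i^*-m_i)\ge18m_i+o_i+\tfrac{15}2\mu_i .$$
For $i\notin\mathcal A$, (2) gives
$$18C_i^*\ge o_i+17o_i\ge18b_{\kappa_i}+o_i+17\mu_i .$$
Both coefficients of $\mu_i$ exceed $85/12$. Hence $18\,\mathrm{OPT}\ge18\,\Omega+R$, where
$$\Omega=\sum_{i\in\mathcal A}m_i+\sum_{i\notin\mathcal A}b_{\kappa_i}.$$

By Lemma 6(ii) with unit weights,
$$\sum_{i\in\mathcal A}m_i\ge\frac12\sum_k(\lambda_k-\lambda_{k-1})X_k^2=\frac3{10}\sum_k\lambda_kX_k^2 .$$
Put $e_k=(10W_{k-2}-7W_{k-1})/45$. Then $b_k-b_{k-1}=\frac35\lambda_k(W_k-e_k)$, so
$$\sum_{i\notin\mathcal A}b_{\kappa_i}=\frac35\sum_k\lambda_k(W_k-e_k)(W_k-X_k).$$
For all real $X,W,e$,
$$X^2+2(W-e)(W-X)=W^2-e^2+(X-W+e)^2\ge W^2-e^2 .$$
Therefore $\Omega\ge\frac3{10}\big(G-\sum_k\lambda_ke_k^2\big)$. Shifting indices gives
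$$2025\sum_k\lambda_ke_k^2=\Big(100\cdot\frac{25}4+49\cdot\frac52\Big)G-140\cdot\frac52H=\frac{1495}2G-350H .$$
It follows that
$$18\,\Omega\ge\frac1{375}\Big(\frac{2555}2G+350H\Big)=\frac{511}{150}G+\frac{14}{15}H. \qquad ∎$$

Lemmas 7 and 8, together with (3), give
$$18\,\mathrm{OPT}-\mathrm{ALG}\ \ge\ \frac{47}{300}G-\frac1{15}H\ \ge\ \frac7{300}G\ \ge\ 0 .$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Whenever an attempt becomes long enough to reveal new information, our adversary lets the job finish with probability $q$. It raises $q$ slowly from almost 0 to 1. We analyze the process one pair of jobs at a time, using the following inequality.

For $q\in[0,1]$ and $a,b>0$, define
$$\phi_q(a,b)=4q\min\{a,b\}+4q(1-q)\max\{a,b\},$$
$$\psi_q(a,b)=a-5\big(q\min\{a,b\}+(1-q)a\big).$$

**Lemma 9.** For every $x\ge a$,
$$q\,\psi_q(a,b)+(1-q)\big(x-\phi_q(x,b)\big)\ge-\phi_q(a,b).$$

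*Proof.* Let $r=4q(1-q)$, so that $r\le1$ and $r\le4q$. Then $\phi_q(x,b)\le4qb+rx$, and hence
$$x-\phi_q(x,b)\ge(1-r)a-4qb.$$
If $a\le b$, then $\psi_q(a,b)=-4a$, and the left side of the claim is at least $-4qa-rb=-\phi_q(a,b)$.

If $a>b$, the left side plus $\phi_q(a,b)$ is at least
$$(1-5q+9q^2-4q^3)\,a-q^2b=(1-q)(1-2q)^2a+q^2(a-b)\ge0. \qquad ∎$$

### The adversary

Suppose a deterministic algorithm is $c$-competitive with $c<5$. Fix an integer $K\ge10$ and put $\varepsilon=1/K$. Choose $n$ with $\sum_{j=K}^n1/j\ge K^2$. Let
$$P=nK(n+1)^{nK^2},\qquad M=2P,\qquad s_i=P\ \text{ for all } i .$$
Only one job can run at a time, and every response length up to $P$ is allowed. Shortest-first is optimal, so
$$\mathrm{OPT}=\sum_{i<j}\min\{o_i,o_j\}+\sum_io_i . \tag{5}$$

The adversary keeps provisional lengths $p_i$, initially $K$, and a probability $q$, initially $\varepsilon$. It maintains the invariant that the history so far is the algorithm's history on the instance $(p_i)_i$.

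While some job is unfinished, the adversary runs the algorithm on this instance until an attempt of some job $i$ reaches length $p_i$. This must happen, because the algorithm completes every instance. We call this moment a *trial*.

Let $W$ be the number of unfinished jobs, including $i$. The adversary first replaces $q$ by $\min\{1,\,q+\varepsilon^2/W\}$. Then it flips a coin.

- **Success**, with probability $q$. Job $i$ completes, with $o_i=p_i$.
- **Failure**, with probability $1-q$. Job $i$ does not complete. The attempt continues until the algorithm kills it, at some length $d\ge p_i$. The adversary then sets $p_i$ to $x=d+1$.

**The process is well defined and finite.** A failure requires $q<1$. So there are fewer than $nK^2$ failures. At each of them $\varepsilon^2\sum_{j=W}^n1/j<1$, which implies $W>K$.

Let $\Sigma=\sum_jp_j$ just before a failure of job $i$. Consider the instance in which $o_i=n\Sigma$ and every other job $j$ has length $p_j$. Running $i$ last shows that its optimum is at most $2n\Sigma$. If the algorithm ran the current attempt to completion, it would pay at least $Wn\Sigma\ge10n\Sigma$, contradicting $c<5$.

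So the algorithm kills the attempt at some length $d<n\Sigma$, and $d$ is determined before the coin is flipped. Each failure thus multiplies $\Sigma$ by at most $n+1$. By induction, every length used in this argument is at most $P$.

The process therefore has finitely many outcomes. Each is a valid instance together with the algorithm's actual run on it. In particular, $\mathbb E[\mathrm{ALG}]\le c\,\mathbb E[\mathrm{OPT}]$.

### Bounds that hold in every outcome

All lengths are at least $K$, so
$$\mathrm{ALG}\ge Kn^2/2. \tag{6}$$

For a pair $\{i,j\}$, charge $x$ to the pair for each failure of $i$ or $j$ that occurs while both are unfinished. Let $F_{ij}$ be the sum of these charges, plus the length of whichever of the two jobs completes first.

Consider an attempt that contains a trial, has length $d\ge K$, and runs while $W$ jobs are unfinished. It contributes $Wd$ to ALG, and at most $(W-1)(d+1)$ to $\sum F_{ij}$. Hence
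$$\sum_{i<j}F_{ij}\le(1+\varepsilon)\,\mathrm{ALG}. \tag{7}$$

At a failure we have $W>K$, so $x\le2\varepsilon Wd$. By (6), $nK\le2\varepsilon\,\mathrm{ALG}$. Thus
$$\sum_io_i\le nK+\sum_{\text{failures}}x\le4\varepsilon\,\mathrm{ALG}. \tag{8}$$

### The potential

While $i$ and $j$ are both unfinished, let
$$Z_{ij}=(\text{charges to the pair so far})-\phi_q(p_i,p_j).$$
When the first of them completes, say $i$, freeze $Z_{ij}$ at the value
$$(\text{charges to the pair})+\psi_q(p_i,p_j).$$
Since $q$ never decreases, the next trial of $j$ succeeds with probability at least the current $q$. So the conditional expectation of $\min\{o_i,o_j\}$ at this point is at most $q\min\{p_i,p_j\}+(1-q)p_i$. It follows that
$$\mathbb E\big[F_{ij}-5\min\{o_i,o_j\}\big]\ge\mathbb E\big[Z_{ij}^{\rm final}\big]. \tag{9}$$

Let $Z=\sum_{i<j}Z_{ij}$. We bound its initial value and its two kinds of change.

*Initial value.* We have $Z\ge-\binom n2\,8\varepsilon K\ge-8\varepsilon\,\mathrm{ALG}$, by (6).

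*Coin flips.* At a trial of $i$, apply Lemma 9 with $a=p_i$ and $b=p_j$ for every other unfinished job $j$. It shows that the conditional expected change of $Z$ is nonnegative.

*Raising $q$.* We have $\partial\phi_q(a,b)/\partial q\le4(a+b)$. At a trial at time $t$, the raise therefore lowers $Z$ by at most
$$\frac{4\varepsilon^2}W\,(W-1)\sum_{j\text{ unfinished}}p_j\ \le\ 4\varepsilon^2(t+nK).$$
Here we used that $p_j$ is at most $K$ plus the time spent on $j$ so far. The trial succeeds with conditional probability at least $\varepsilon$, and in that case $t$ is a completion time. By (6),
$$\mathbb E\sum_{\text{trials}}(t+nK)\le\frac1\varepsilon\,\mathbb E\big[\mathrm{ALG}+n^2K\big]\le\frac3\varepsilon\,\mathbb E[\mathrm{ALG}].$$
So all raises together lower $Z$ by at most $12\varepsilon\,\mathbb E[\mathrm{ALG}]$ in expectation.

Altogether, $\mathbb E[Z^{\rm final}]\ge-20\varepsilon\,\mathbb E[\mathrm{ALG}]$. Combining this with (5), (7), (8) and (9) gives
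$$5\,\mathbb E[\mathrm{OPT}]\le(1+41\varepsilon)\,\mathbb E[\mathrm{ALG}]\le(1+41\varepsilon)\,c\,\mathbb E[\mathrm{OPT}].$$
For large $K$ this contradicts $c<5$.

The argument never uses that attempts have integer lengths. So it also applies to the continuous-time single-machine model of [5]. ∎

## 6. Further consequences of the packing lemma

### Weights and online arrivals: proof of Theorem 3

Job $i$ now has an arrival time, at which it reveals $s_i$ and a weight $w_i>0$. No schedule may run a job before it arrives. The cost is $\sum_iw_iC_i$, where $C_i$ is the completion time. Lemma 6 uses only feasibility, so it still applies.

Let $T_k=(3/2)^k$. Stage $k\ge0$ starts at time $\lfloor7T_k\rfloor$, and stages $k<0$ are empty. Let $U$ be the set of arrived, unfinished jobs at the start of stage $k$, and let $w(U)$ be their total weight. Give each $i\in U$ the largest integer cap $\tau_i\ge0$ with
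$$\tau_i\le T_k,\qquad A(s_i,\tau_i)\le\frac32MT_k\,\frac{w_i}{w(U)},\qquad s_i+\tau_i\le M.$$
Pack the reservations with positive caps and execute them.

By (1), $\min\{D/2,D-T_k\}\le\frac74T_k$. Hence $D\le\frac72T_k=7T_{k+1}-7T_k$. Since $D$ is an integer, each stage ends by the start of the next. A job completes no later than the first stage after its arrival with $T_k\ge M\sum_jw_j/w_i$, so there are polynomially many stages.

Define $\kappa_i$ as before. Let $W_k$ now be the total weight of all jobs unfinished after stage $k$, whether or not they have arrived. Put
$$V=\sum_kT_kW_k=3\sum_iw_iT_{\kappa_i}.$$
Job $i$ completes by time $7T_{\kappa_i+2}=\frac{63}4T_{\kappa_i}$. So $\mathrm{ALG}\le\frac{21}4V$.

From here on, restrict $k$ to stages with $W_k>0$, and put $\lambda_k=\frac32T_k/W_{k-1}$. Then $\lambda_{k-1}\le\frac23\lambda_k$, so
$$\lambda_k-\lambda_{k-1}\ge\frac{T_k}{2W_{k-1}}.$$
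Let $\mathcal A=\{i:A_i>Mw_i\lambda_{\kappa_i}\}$, and let $X_k$ be the weight of the jobs in $\mathcal A$ with $\kappa_i\ge k$.

Since $w(U)\le W_{k-1}$, a job $i\notin\mathcal A$ was not stopped by the area cap in stage $\kappa_i$. So either $o_i>T_{\kappa_i}$, or $\kappa_i\ge0$ and the job arrived after that stage began. In both cases $C_i^*\ge T_{\kappa_i}$.

Using this bound outside $\mathcal A$ and Lemma 6 on $\mathcal A$, we get
$$\mathrm{OPT}\ge\sum_kT_k\Big(\frac{X_k^2}{4W_{k-1}}+\frac{W_k-X_k}3\Big)\ge\sum_kT_k\Big(\frac{W_k}3-\frac{W_{k-1}}9\Big)\ge\frac V3-\frac V6=\frac V6 .$$
The second inequality minimizes each term over $X_k$. Therefore $\mathrm{ALG}\le\frac{63}2\,\mathrm{OPT}$. ∎

### Known response lengths: proof of Theorem 4

For each offset $j\in\{0,\dots,49\}$, build a schedule from consecutive stages with parameters $T=3^{k+j/50}$, for $k=0,1,\dots$. Output the best of the 50 schedules.

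In a stage with parameter $T$, consider all jobs with $o_i\le T$. Select as many of them as possible with total area at most $MT$, by taking smallest areas first. Pack and execute the selected jobs that are still unfinished, with $\tau_i=o_i$. All jobs are selected once $T\ge nM$.

By (1), the stage lasts at most $\frac52T$. Summing over earlier stages, it ends by time $\frac{15}4T$.

Let $c_r\ge1$ be the $r$-th smallest completion time in an optimal schedule. The first $r$ jobs of that schedule have lengths at most $c_r$ and total area at most $Mc_r$. So the first stage with $T\ge c_r$ leaves at least $r$ jobs complete.

Averaged over the offsets, the parameter of this stage is at most
$$\frac{c_r}{50}\sum_{j=1}^{50}3^{j/50}\le\frac{2\cdot3^{1/50}}{\ln3}\,c_r .$$
Summing over $r$, the average cost of the 50 schedules is at most
$$\frac{15\cdot3^{1/50}}{2\ln3}\,\mathrm{OPT}<7\,\mathrm{OPT}. \qquad ∎$$
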